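# Global Stabilization of a Non-Standard Hyperbolic PDE Traffic Flow Model over the Whole Range of Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper determines which equilibria of the traffic flow model of Karafyllis, Bekiaris-Liberis and Papageorgiou can be stabilized from the inlet. Their stabilization theorem restricts the equilibrium density and imposes a sign condition on the fundamental diagram. Both hypotheses are removed here: every equilibrium below jam density is globally stabilized, with an exponential estimate, by a dynamic feedback law that measures only the inlet velocity. For strictly decreasing fundamental diagrams, convergence is achieved in finite time, and for small data the settling time is arbitrarily close to the optimal one. For $C^2$ diagrams, an explicit necessary and sufficient condition is given for stabilizability of the jam equilibrium. Finally, beyond a sharp threshold no static $C^1$ inlet-velocity feedback is even locally stabilizing, so the controller memory cannot be dispensed with.

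**Keywords:** hyperbolic PDEs, traffic flow, boundary feedback, predictor feedback, input constraints.

## 1. Introduction

Second-order traffic models, such as the Aw–Rascle–Zhang model [2,16], couple the conservation of vehicles with an equation for the velocity. Their boundary stabilization is usually studied for the linearized equations or for small data (see [3,15]). An exception is the work of Karafyllis, Bekiaris-Liberis and Papageorgiou [9], who introduced a model for crowded roads with a relaxation law at the outlet. They proved that it is globally well posed, and that a static feedback of the inlet velocity achieves global asymptotic stabilization under two hypotheses on the equilibrium, recalled in (3.1), (3.2) below. The first keeps the actuator out of saturation. The second makes the outlet dynamics stable once the transported Riemann invariant is constant. We know of no later work that removes either one.

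Predictor feedback [10,12] is the standard tool for unstable dynamics actuated through a delay. It has been extended to state-dependent transport speeds in [5,11], and to quasilinear $2\times2$ PDE–ODE systems, with an observer at the actuated boundary, in [14]. Minimal-time stabilization of hyperbolic systems is studied in [1,4]. The difficulty in the present model is that the inlet density cannot exceed the jam density. The boundary value requested by a predictor may therefore be unavailable, and the resulting constraint on the transported invariant depends on the delayed state.

The present work shows that this constraint is no obstacle below jam density. A change of clock, of the kind used by Smith [13] for threshold delays, reduces the model exactly to a scalar equation with unit input delay (Theorem 2.1). A running-minimum argument then shows that a saturated predictor feedback leaves saturation permanently after a bounded time. This gives global stabilization with no hypothesis on the equilibrium other than $\rho_{eq}<\rho_{\max}$ (Theorem 3.1). Three further results identify the best possible convergence (Theorem 3.3), treat the endpoint $\rho_{eq}=\rho_{\max}$ (Theorem 3.4), and give the limit of static feedback (Theorem 3.5).

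Section 2 contains the model and its reduction, Section 3 the control results, and Section 4 an example. The proofs are given in Section 5 and concluding remarks in Section 6. The auxiliary results are proved in the Appendix.

**Notation.**

* $\Re_+=[0,+\infty)$, $d^+=\max(d,0)$ and $\ln^+b=\ln\max(b,1)$.
* $K_\infty$ and $KL$ are the usual classes of comparison functions.
* For a continuous function $\xi$ we write $\|\xi\|_s=\max_{s-1\le\theta\le s}|\xi(\theta)|$.

## 2. The Traffic Flow Model and Its Reduction

*2.I. Model Description*

The density $\rho>0$ and the velocity $v>0$ satisfy, for $t\ge0$ and $x\in[0,1]$,

$$\rho_t+(\rho v)_x=0,\qquad v_t-cv_x=0, \tag{2.1}$$

$$\rho(t,0)=h\big(q(t)/v(t,0)\big),\qquad v_t(t,1)=-\mu\big(v(t,1)-f(\rho(t,1))\big). \tag{2.2}$$

The standing assumptions are those of [9]. The constants $c,\mu$ are positive, and $f\in C^1(\Re_+)$ is positive and non-increasing. The function $h\in C^2(\Re_+)$ is non-decreasing, with $h(r)=r$ on $[0,\rho_{\max}-\varepsilon]$ and $h(r)=\rho_{\max}$ for $r\ge\rho_{\max}$. The input is the demand $q>0$.

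Any inlet density $R(t)\in(0,\rho_{\max}]$ is produced by the demand

$$q(t)=v(t,0)\,h^{-1}(R(t)),\qquad h^{-1}(R):=\min\{r:h(r)=R\},$$

and no other inlet density is possible. We therefore regard $R(t)=\rho(t,0)$ as the input. It is called *admissible* if it is Borel, takes values in $(0,\rho_{\max}]$, and $\ln R$ is locally bounded. The equilibria are the constant pairs $(\rho_{eq},v_{eq})$ with $0<\rho_{eq}\le\rho_{\max}$ and $v_{eq}=f(\rho_{eq})$.

*2.II. Characteristic Form and Solutions*

For $z=\rho(c+v)$ one has
$$z_t+vz_x=(c+v)\big(\rho_t+(\rho v)_x\big)+\rho(v_t-cv_x).$$
Accordingly, a *solution* is a positive pair $(\rho,v)$ such that:

* $v$ is continuous and constant on the lines $x+ct=\text{const}$;
* $z$ is constant along the curves $\dot x=v(t,x)$;
* $\rho(t,0)=R(t)$ for $t>0$, and the outlet condition holds in integrated form.

A $C^1$ solution is a classical one. The initial data are a continuous $v_0>0$ and a Borel $\rho_0$ with $\ln\rho_0$ bounded.

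Let $\mathcal X$ be the set of positive $C^1$ pairs $(\rho_0,v_0)$ with $cv_0'(1)=-\mu(v_0(1)-f(\rho_0(1)))$ for which some admissible $C^1$ input satisfies

$$R(0)=\rho_0(0),\qquad \dot R(0)=-(\rho_0v_0)'(0). \tag{2.3}$$

This set contains the $W^{2,\infty}$ state space of [9].

*2.III. First Main Result*

Put
$$\gamma(v)=\frac{cv}{c+v},\qquad G(Y,u)=\frac{\mu}{\gamma(Y)}\Big(f\Big(\frac{u}{c+Y}\Big)-Y\Big).$$
Define the clock $\sigma$, and the inlet velocity $Y$ as a function of the clock, by

$$\sigma(t)=\int_0^t\gamma(v(\theta,0))\,d\theta,\qquad Y(\sigma(t))=v(t,0),\qquad \sigma_0:=\sigma(1/c)<1. \tag{2.4}$$

**Theorem 2.1:** *For all initial data and every admissible input there is a unique solution on $\Re_+\times[0,1]$. It is given by*

$$v(t,x)=Y\big(\sigma(t+x/c)\big),\qquad \rho(t,x)=\frac{u\big(\sigma(t+x/c)-x\big)}{c+v(t,x)}. \tag{2.5}$$

*Here $Y$ on $[0,\sigma_0]$ and $u$ on $[\sigma_0-1,0]$ are determined by (2.5) at $t=0$, and*

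$$Y'(s)=G\big(Y(s),u(s-1)\big)\ \ (s\ge\sigma_0),\qquad u(\sigma(t))=R(t)\big(c+v(t,0)\big)\ \ (t>0). \tag{2.6}$$

*Moreover, $\underline v\le v\le\bar v$ and $u\le\bar u$, where*
$$\bar v=\max(\max v_0,f(0)),\quad \bar u=(c+\bar v)\max(\rho_{\max},\sup\rho_0),\quad \underline v=\min(\min v_0,f(\bar u/c)).$$
*If $(\rho_0,v_0)\in\mathcal X$ and $R\in C^1$ satisfies (2.3), the solution is classical.*

## 3. Stabilization from the Inlet

*3.I. Motivation*

Fix an equilibrium and let $u_{eq}=\rho_{eq}(c+v_{eq})$. As in [9], deviations are measured by
$$D(t)=\sup_x\Big|\ln\frac{\rho(t,x)}{\rho_{eq}}\Big|+\max_x\Big|\ln\frac{v(t,x)}{v_{eq}}\Big|.$$
Theorem 3.1 of [9] gives a $KL$ estimate for $D$ under the law $q=u_{eq}v(t,0)/(c+v(t,0))$, provided that

$$u_{eq}\le c(\rho_{\max}-\varepsilon), \tag{3.1}$$

$$(v-v_{eq})\Big(v-f\Big(\frac{u_{eq}}{c+v}\Big)\Big)>0\quad\text{for all }v\ge0,\ v\ne v_{eq}. \tag{3.2}$$

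It is convenient to use
$$\xi(s)=\ln\frac{c+Y(s)}{c+v_{eq}},\qquad V(p)=(c+v_{eq})e^p-c,\qquad H(p,w)=\frac\mu c\Big(\frac{f(\rho_{eq}e^w)}{V(p)}-1\Big),$$
where $p$ ranges over $\{V>0\}$. Then $Y=V(\xi)$, and for $s>1$ equation (2.6) reads

$$\xi'(s)=H\Big(\xi(s),\ \ln\frac{R(\sigma^{-1}(s-1))}{\rho_{eq}}+\xi(s-1)-\xi(s)\Big). \tag{3.3}$$

The function $H$ is non-increasing in $w$, and $H(p,w)=-ap-bw+o(|p|+|w|)$, where

$$a=\mu T_{eq},\qquad T_{eq}=\frac1c+\frac1{v_{eq}},\qquad b=\frac{\mu\rho_{eq}|f'(\rho_{eq})|}{cv_{eq}}.$$

We set $\beta=b-a$. Since $\beta=\partial_YG(v_{eq},u_{eq})$, hypothesis (3.2) forces $\beta\le0$.

*3.II. Collocated Predictor Feedback*

From the measurement $v(t,0)$ and its own output, the controller knows $\sigma(t)$ and $u(s)$ for $0<s\le\sigma(t)$. It stores one clock unit of a signal $\hat u$, equal to $u$ for $s>0$. The initial memory $\hat u|_{[-1,0]}$ is any Borel function with bounded logarithm. Define

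$$P(t)=p(1),\qquad p'(\theta)=G\big(p(\theta),\hat u(\sigma(t)-1+\theta)\big),\quad p(0)=v(t,0). \tag{3.4}$$

Once $\sigma(t)\ge1$, (2.6) gives $p(\theta)=Y(\sigma(t)+\theta)$. Thus $P(t)$ is the velocity with which the vehicle now entering the road will leave it.

Let $\rho_{eq}<\rho_{\max}$. Choose a non-decreasing, locally Lipschitz function $S:(0,\infty)\to(0,\rho_{\max}]$ and a number $\delta>0$ such that $S(r)=r$ for $r\le\rho_{eq}e^\delta$. The feedback law is

$$R_{fb}(t)=S\Big(\rho_{eq}\,\frac{c+P(t)}{c+v(t,0)}\Big). \tag{3.5}$$

To obtain classical solutions from incompatible data we allow a start-up phase, as in [9, Remark 3.3]:

$$R(t)=\big(1-g(\sigma(t))\big)R_0(t)+g(\sigma(t))\,R_{fb}(t). \tag{3.6}$$

Here $R_0$ is a continuous admissible input, $g\in C^1(\Re_+;[0,1])$, and $g=1$ on $[1,\infty)$. The choice $g\equiv1$ gives a time-invariant feedback. We call the start-up *regular* if $(\rho_0,v_0)\in\mathcal X$, $R_0\in C^1$ satisfies (2.3), $g=0$ near $0$, and the initial memory is continuous with $\hat u(0)=\rho_0(0)(c+v_0(0))$.

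Finally, put
$$E(t)=\sup_{\sigma(t)-1\le s\le\sigma(t)}\Big|\ln\frac{\hat u(s)}{u_{eq}}\Big|,\qquad D_0=D(0)+E(0)+\sup_{t}\Big|\ln\frac{R_0(t)}{\rho_{eq}}\Big|,$$
where the last term is omitted if $g\equiv1$.

**Theorem 3.1:** *Let $\rho_{eq}\in(0,\rho_{\max})$ be arbitrary. There is a continuous non-decreasing function $\Gamma$ such that, for all initial data of the plant and the controller, the closed loop (2.1), (2.2), (3.4)–(3.6) has a unique global solution, and*

$$D(t)+E(t)\le\Gamma(D_0)\,D_0\,e^{-\mu t}\qquad\text{for all }t\ge0. \tag{3.7}$$

*If $S\in C^1$ and the start-up is regular, the solution is classical.*

**Remark 3.2:** Every $(\rho_0,v_0)\in\mathcal X$ has a regular start-up with $D_0\le4D(0)$: take a constant memory and keep $R_0$ close to $\rho_0(0)$. Hence (3.7) gives the $KL$ estimate of [9], with exponential decay and without (3.1), (3.2). If $\rho_{eq}<\rho_{\max}-\varepsilon$, one may take $S=h$. The demand after start-up is then
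$$q(t)=\rho_{eq}\,v(t,0)\,\frac{c+P(t)}{c+v(t,0)},$$
which is the law of [9] with $v_{eq}$ replaced by $P(t)$.

*3.III. Optimal Convergence*

We add a sampled dead-beat correction. Fix $\tau\in(0,1]$, and let $s_j=1+j\tau$ for $j\ge0$ and $\omega(\theta)=\sin^2(\pi\theta/\tau)$. While $\sigma(t)\in[s_j,s_{j+1})$, the argument of $S$ in (3.5) is multiplied by $\exp\big(K_j\omega(\sigma(t)-s_j)\big)$, where

$$K_j=K(\xi(s_j+1))\ \text{ if }\|\xi\|_{s_j+1}\le\eta,\qquad K_j=0\ \text{ otherwise}. \tag{3.8}$$

The predictor (3.4) supplies these values of $\xi$ when $\sigma(t)=s_j$.

**Theorem 3.3:** *Let $\rho_{eq}\in(0,\rho_{\max})$. In (a) and (b), assume that $f(\rho)\ne v_{eq}$ for all $\rho\neq\rho_{eq}$.*

*(a) There are $\eta>0$, $K:[-\eta,\eta]\to\Re$, $\alpha\in K_\infty$ and a non-decreasing $T:\Re_+\to\Re_+$ such that every solution of the corrected closed loop satisfies*
$$D(t)+E(t)\le\alpha(D_0)\ \ (t\ge0),\qquad D(t)=E(t)=0\ \ (t\ge T(D_0)).$$
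*Moreover, $\lim_{r\to0^+}T(r)\le(2+\tau)T_{eq}$. Existence, uniqueness and regularity hold as in Theorem 3.1.*

*(b) Let $R$ be generated from $v(\cdot,0)$ by any causal rule that returns $R\equiv\rho_{eq}$ when the plant starts at equilibrium. For every $T<2T_{eq}$ there are data in $\mathcal X$, with $D(0)$ arbitrarily small, such that $D(t)\ne0$ for some $t>T$.*

*(c) If instead $f(\rho)=v_{eq}$ for some $\rho\ne\rho_{eq}$, the rate $\mu$ in (3.7) is optimal. Precisely, there are $\eta>0$ and data in $\mathcal X$, with $D(0)$ arbitrarily small, such that every input keeping $D\le\eta$ gives $|v(t,1)-v_{eq}|\ge|v_0(1)-v_{eq}|e^{-\mu t}>0$ for all $t\ge0$.*

*3.IV. The Jam Equilibrium*

At $\rho_{eq}=\rho_{\max}$ the input can act in one direction only, and stabilization may be impossible.

**Theorem 3.4:** *Let $\rho_{eq}=\rho_{\max}$.*

*(a) Suppose that $\beta<1+\ln^+b$. With $S(r)=\min(r,\rho_{\max})$, the closed loop (3.4)–(3.6) has a unique global solution and (3.7) holds. If (3.5) is replaced by*

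$$R_{fb}=\rho_{\max}\exp\Big(\tfrac12\Big(d-\sqrt{d^2+\epsilon_0^2e^{-2\sigma(t)}}\Big)\Big),\qquad d=\ln\frac{c+P(t)}{c+v(t,0)},\quad \epsilon_0>0, \tag{3.9}$$

*then regular start-ups give classical solutions, and $D(t)+E(t)\le Q(D_0+\epsilon_0,t)$ for some $Q\in KL$.*

*(b) Suppose that $\beta>1+\ln^+b$, or that equality holds and $f'$ is Lipschitz near $\rho_{\max}$. Then there are $\eta>0$ and data in $\mathcal X$, with $\rho_0<\rho_{\max}$ and $D(0)$ arbitrarily small, such that $\sup_tD(t)\ge\eta$ for every admissible input.*

Thus, for $f\in C^2$, the jam equilibrium is stabilizable if and only if $\beta<1+\ln^+b$. When this inequality fails, even full-state feedback cannot stabilize it.

*3.V. The Limit of Static Feedback*

Every static $C^1$ law for $q$ in terms of $v(t,0)$, including that of [9], has the form $R=k(v(t,0))$ with $k\in C^1((0,\infty);(0,\rho_{\max}])$.

**Theorem 3.5:** *Let $\rho_{eq}\in(0,\rho_{\max})$.*

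*(a) If $\beta>1$, the equilibrium is unstable with respect to $D$ for every such $k$ with $k(v_{eq})=\rho_{eq}$, even within the class of classical solutions.*

*(b) If $\beta<1$, some such $k$ makes the equilibrium locally exponentially stable.*

## 4. Illustrative Example

Take the data of [9, Section 4]: $f(\rho)=\frac25e^{1-\rho}$, $\mu=10$, $\rho_{\max}=2.7$ and $\varepsilon=10^{-6}$. Then
$$b=\frac{10\rho_{eq}}c,\qquad \beta=\frac{10}c(\rho_{eq}-1)-25e^{\rho_{eq}-1}.$$

For the value $c=5$ used there, (3.1) excludes the densities above $2.66$. Since $\beta<0$ at $\rho_{\max}$, Theorems 3.1 and 3.4 cover all of $(0,2.7]$.

For $c=0.1$, condition (3.1) excludes every $\rho_{eq}\ge0.3$, whereas Theorems 3.1 and 3.3 cover all of $(0,2.7)$. Three cases are worth noting.

* At the flow-maximizing density $\rho_{eq}=1$, the law of [9] leaves the jam as a closed-loop equilibrium, because $u_{eq}/(c+f(2.7))\approx2.89>\rho_{\max}$. Law (3.5) is globally stabilizing. The infimal settling time for small data is $2T_{eq}=25$.
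* As a function of $\rho_{eq}$, $\beta$ is concave, with values about $2.7$ at $\rho_{eq}=1.4$ and $33.2$ at $\rho_{eq}=2.7$. Hence no static $C^1$ law stabilizes any $\rho_{eq}\in[1.4,2.7)$.
* At $\rho_{\max}$ we have $1+\ln b\approx6.6<\beta$, so no controller stabilizes the jam equilibrium.

## 5. Proofs of Main Results

*5.I. Technical Results*

Let $F(p)=H(p,0)$ and let $\phi(\theta,p)$ be the flow of $p'=F(p)$. Since $pF(p)<0$ for $p\neq0$, each trajectory tends monotonically to $0$. In the original time, $\xi'=F(\xi)$ reads

$$\tfrac{d}{dt}v(t,0)=-\mu\big(v(t,0)-v_{eq}\big). \tag{5.1}$$

Below, $J$ denotes a compact interval with $0\in J\subset\{V>0\}$. On $J$ the quantities $|\xi|$ and $|Y-v_{eq}|$ are comparable, and one clock unit lasts between $1/c$ and $1/\min_J\gamma(V)$ time units. The following three results are proved in the Appendix.

**Lemma 5.1:** *Let $S$ be as in Theorem 3.1 or Theorem 3.4(a). The closed loop has a unique global solution, which is classical if $S\in C^1$ and the start-up is regular. For $s\ge2$,*

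$$\xi'(s)=H\big(\xi(s),\psi(\xi(s)-\xi(s-1))\big),\qquad \psi(d):=\ln\frac{S(\rho_{eq}e^d)}{\rho_{eq}}-d. \tag{5.2}$$

*For each $r>0$ there are $J$ and $C$ such that $D_0\le r$ implies $\xi(s)\in J$ for all $s$, $\|\xi\|_2\le CD_0$, and*

$$D(t)+E(t)\le\begin{cases}CD_0,&\sigma(t)\le2,\\ C\big(\|\xi\|_{\sigma(t)}+\|\xi\|_{\sigma(t)+1}\big),&\sigma(t)\ge2.\end{cases} \tag{5.3}$$

The next lemma is the key to the saturation problem. It needs no information on the dynamics while the actuator is saturated.

**Lemma 5.2:** *For all $J$ and $\delta>0$ there is $n$ with the following property. Let $\xi:[1,\infty)\to J$ be continuous and $C^1$ on $[2,\infty)$. Suppose that $\xi'(s)\ge F(\xi(s))$ whenever $s\ge2$ and $\xi(s)-\xi(s-1)\le\delta$. Then there is $s^*\in[2,n]$ such that the function*
$$\tilde\xi(s)=\xi(s)\ \ (s\le s^*),\qquad \tilde\xi(s)=\phi(s-s^*,\xi(s^*))\ \ (s\ge s^*)$$
*satisfies $\tilde\xi(s)-\tilde\xi(s-1)\le\delta$ for all $s\ge s^*$.*

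**Proposition 5.3:** *Assume one of the following:*

*(i) $\psi$ is locally Lipschitz and vanishes on $(-\infty,\delta]$ for some $\delta>0$;*

*(ii) $\psi(d)=-d^+$ and $\beta<1+\ln^+b$.*

*Then for each $J$ there is $C$ such that every solution $\xi:[1,\infty)\to J$ of (5.2) satisfies*

$$|\xi(s)|\le C\|\xi\|_2\exp\Big(-\mu\int_2^s\frac{d\theta}{\gamma(V(\xi(\theta)))}\Big),\qquad s\ge2. \tag{5.4}$$

*5.II. Proof of Theorem 2.1*

For any solution, $v(t,x)=v(t+x/c,0)$. In particular, $v_0$ determines $\sigma$ on $[0,1/c]$, and $\sigma_0<1$ because $\gamma<c$. The $C^1$ function $N(t,x)=\sigma(t+x/c)-x$ satisfies
$$N_t=\frac{cv}{c+v},\qquad N_x=-\frac{c}{c+v},\qquad N_t+vN_x=0.$$
Its level curves are therefore the curves $\dot x=v$, and each of them meets $\{t=0\}\cup\{x=0\}$ exactly once. So $z$ is constant along these curves if and only if $z=u(N)$, which is (2.5).

We have $N(t,1)=\sigma(t+1/c)-1$ and $v(t,1)=Y(\sigma(t+1/c))$. Hence the boundary conditions are equivalent to (2.6).

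System (2.6) is solved uniquely by steps. The initial data determine $Y$ on $[0,1]$. If $Y$ is known on $[0,k]$, then so are $\sigma^{-1}(s)=\int_0^sd\theta/\gamma(Y(\theta))$ and $u$. The differential equation then determines $Y$ on $[k,k+1]$.

Since $G(Y,u)\le0$ for $Y\ge f(0)$, we get $Y\le\bar v$, and hence $u\le\bar u$. Since $G(Y,u)\ge0$ for $Y\le f(\bar u/c)$ and $u\le\bar u$, we get $Y\ge\underline v$. Thus every step can be completed, and $\sigma$ is a bijection of $\Re_+$.

For data in $\mathcal X$, the outlet compatibility condition matches the one-sided derivatives of $Y$ at $\sigma_0$. Conditions (2.3) say that $z$ is continuous and $z_t+vz_x=0$ at $(0,0)$, so they match the values and derivatives of $u$ at $0$. Hence $Y$ and $u$ are $C^1$, and so is (2.5). ◁

*5.III. Proof of Theorem 3.1*

Existence, uniqueness and regularity are given by Lemma 5.1. The function $\psi$ in (5.2) vanishes on $(-\infty,\delta]$, so Proposition 5.3(i) applies. The integral in (5.4) equals $\sigma^{-1}(s)-\sigma^{-1}(2)$.

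Let $D_0\le r$. A clock unit has duration bounded in terms of $r$, so (5.3), (5.4) and $\|\xi\|_2\le CD_0$ give
$$D(t)+E(t)\le C(r)D_0e^{-\mu t}.$$
The least such constant $C(r)$ is non-decreasing in $r$. Take for $\Gamma$ a continuous non-decreasing majorant of it. ◁

*5.IV. Proof of Theorem 3.3*

**(a)** Choose $K_*\in(0,\delta/2]$ so small that, for $|\kappa|\le K_*$, the problem

$$p'(\theta)=H(p(\theta),\kappa\omega(\theta)),\qquad p(\tau)=0 \tag{5.5}$$

has a solution on $[0,\tau]$. Its initial value $\Pi(\kappa)=p(0)$ is continuous in $\kappa$, and $\Pi(0)=0$.

Let $\kappa>0$. Then $p'\le F(p)$, so a negative value of $p$ would force $p(\tau)<0$. Hence $p\ge0$ and $p$ is non-increasing. Also $p\not\equiv0$, because $H(0,w)<0$ for $w>0$ by the hypothesis on $f$. Thus $\Pi(\kappa)>0$. The case $\kappa<0$ is symmetric.

Set $\eta=\min(\delta/4,\Pi(K_*),-\Pi(-K_*))$. For $|p|\le\eta$, let $K(p)$ be the solution $\kappa$ of $\Pi(\kappa)=p$ with least modulus. Since $\Pi$ vanishes only at $0$, we have $K(0)=0$ and $K(p)\to0$ as $p\to0$.

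Until the test $\|\xi\|_{s_j+1}\le\eta$ first succeeds, the solution is that of Theorem 3.1. By (5.4), the first successful index $j$ is bounded in terms of $D_0$, and $j=0$ when $D_0$ is small.

Continue $\xi$ on $[s_j+1,s_j+1+\tau]$ by the solution of (5.5) with $\kappa=K_j$, and by zero afterwards. Along this continuation $|\xi|\le\eta$. The argument of $S$ is therefore at most $\rho_{eq}e^{K_*+2\eta}\le\rho_{eq}e^\delta$, and all later $K_i$ vanish. By (3.3), the continuation solves the closed loop. It is the only solution, since on each sampling interval the closed loop is a delay equation with locally Lipschitz right-hand side. Because $\omega$ and $\omega'$ vanish at $0$ and $\tau$, the correction preserves $C^1$ regularity.

For $s\ge s_j$ we have $|\xi(s+1)|\le|\xi(s_j+1)|$ and $|\ln(u(s)/u_{eq})|\le|K_j|+|\xi(s_j+1)|$. Together with (2.5), (3.7) and (5.4), this bounds $D+E$ by a non-decreasing function of $D_0$ that tends to $0$ with $D_0$. This gives $\alpha$.

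Moreover, $u=u_{eq}$ for $s\ge s_j+\tau$ and $\xi=0$ for $s\ge s_j+1+\tau$. Hence $D=E=0$ as soon as $\sigma(t)\ge s_j+1+\tau$, which happens at a time bounded in terms of $D_0$. As $D_0\to0$, we have $j=0$ and $\gamma(Y)\to1/T_{eq}$ uniformly, so this time tends to $(2+\tau)T_{eq}$.

**(b)** Take $v_0\equiv v_{eq}$, and choose $\epsilon\in(0,1-\sigma_0)$ with $(2-\epsilon)T_{eq}>T$. Choose $\rho_0$ so that, on $[\sigma_0-1,0]$, the function $u-u_{eq}$ is a small, smooth, non-zero, non-negative bump supported in $(-\epsilon,0)$.

Then $Y=v_{eq}$ on $[0,1-\epsilon]$. By causality, $u=u_{eq}$ on $(0,1-\epsilon)$. Since $G$ is non-increasing in $u$ and $G(v_{eq},u)<0$ for $u>u_{eq}$, comparison gives $Y(1)<v_{eq}$.

On $[1,2-\epsilon]$ we have $Y'=G(Y,u_{eq})$, so $Y(2-\epsilon)\ne v_{eq}$ by uniqueness. Finally, $\sigma^{-1}(2-\epsilon)\to(2-\epsilon)T_{eq}>T$ as the height of the bump tends to zero.

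**(c)** Suppose that $f(\rho_{eq}e^\eta)=v_{eq}$ for some $\eta>0$, and take $v_0(1)>v_{eq}$. If $D\le\eta$, then $f(\rho(t,1))\ge v_{eq}$. Hence $v_t(t,1)\ge-\mu(v(t,1)-v_{eq})$, which gives the claim. If $f(\rho_{eq}e^{-\eta})=v_{eq}$, take $v_0(1)<v_{eq}$ and reverse the inequalities. ◁

*5.V. Proof of Theorem 3.4*

**(a)** For $S(r)=\min(r,\rho_{\max})$ we have $\psi(d)=-d^+$. The proof of Theorem 3.1 applies, with Proposition 5.3(ii) in place of (i).

Law (3.9) is smooth, and its logarithm differs from that of the preceding law by at most $\epsilon_0e^{-\sigma(t)}/2$. The proof of Lemma 5.1 therefore applies with $D_0+\epsilon_0$ in place of $D_0$. The only changes are an additional term bounded by $C\epsilon_0e^{-s}$ in (5.2) and a term $C\epsilon_0e^{-\sigma(t)}$ in (5.3).

Enlarge $J$ so that $f(0)\in V(J)$. Then $J$ is invariant for the unperturbed equation (5.2). By (5.4), there is $m$ such that this equation at least halves $\|\xi\|_s$ in $m$ clock units. Gronwall's lemma gives, for the perturbed equation,
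$$\|\xi\|_{s+m}\le\tfrac12\|\xi\|_s+C\epsilon_0e^{-s},\qquad s\ge2,$$
and bounds the intermediate values by $C(\|\xi\|_s+\epsilon_0e^{-s})$.

Consequently, $D(t)+E(t)\le C(D_0+\epsilon_0)e^{-\nu t}$, where $C,\nu>0$ depend only on an upper bound for $D_0+\epsilon_0$. This yields $Q\in KL$.

**(b)** The hypothesis implies $b>1$. Put $\lambda=\ln b$ and $\Theta(p)=\lambda p-Mp^2$, where $M\ge0$ will be chosen. The backward time-one map of $p'=\Theta(p)$ is
$$\Psi(p)=\frac{e^{-\lambda}p}{1-M\vartheta p},\qquad \vartheta:=\frac{1-e^{-\lambda}}\lambda\in(0,1).$$

For $0\le d\le p$, write $H(p,-d)=-ap+bd+e(p,d)$. Then $e=o(p)$, and $|e|\le C_0p^2$ for small $p$ if $f'$ is Lipschitz. Using $be^{-\lambda}=1$, we obtain
$$H\big(p,\Psi(p)-p\big)-\Theta(p)=(\beta-1-\ln b)\,p+M(1-\vartheta)p^2+O(p^3)+e\big(p,p-\Psi(p)\big).$$
Take $M=0$ if $\beta>1+\ln b$, and $M>C_0/(1-\vartheta)$ in the case of equality. Then there is $\eta>0$ such that

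$$H\big(p,\Psi(p)-p\big)>\Theta(p)>0\qquad\text{for }0<p\le\eta. \tag{5.6}$$

We now construct the initial data. Let $\xi(s)=\epsilon e^{bs}$ on $[0,1]$, with $\epsilon>0$ small. The implicit function theorem gives $w\in C^1([0,1])$ with $H(\xi,w)=\xi'$ and $w=-(1+a/b)\xi+o(\epsilon)$. Set $Y=V(\xi)$, which determines $\sigma$ and $\sigma_0$, and set
$$u(s-1)=u_{eq}e^{\xi(s)+w(s)},\qquad s\in[\sigma_0,1].$$
Formula (2.5) at $t=0$ defines data in $\mathcal X$ with $D(0)=O(\epsilon)$. They satisfy $\rho_0<\rho_{\max}$, because $u<u_{eq}$ and $v_0>v_{eq}$. Whatever the input, the solution has the prescribed $\xi$ on $[0,1]$, and $\xi'\ge\Theta(\xi)$ there.

For any admissible input, (3.3) and $R\le\rho_{eq}$ give

$$\xi'(s)\ge H\big(\xi(s),\xi(s-1)-\xi(s)\big)\quad\text{for a.e. }s\ge1. \tag{5.7}$$

Suppose that $\xi<\eta$ for all $s$. If $\xi'\ge\Theta(\xi)$ a.e. on $[0,\bar s]$ with $\bar s\ge1$, then $\xi(\bar s)>0$ and $\xi(\bar s-1)\le\Psi(\xi(\bar s))$ by comparison. By (5.6) and monotonicity of $H$, the right side of (5.7) exceeds $\Theta(\xi)$ at $\bar s$. By continuity it does so slightly beyond $\bar s$ as well.

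Hence $\xi'\ge\Theta(\xi)$ a.e. on $\Re_+$. Since $\Theta>0$ on $(0,\eta]$, the function $\xi$ reaches $\eta$, a contradiction. As $D(t)\ge|\xi(\sigma(t))|$, the claim follows. ◁

*5.VI. Proof of Theorem 3.5*

Let $\kappa(p)=\ln(k(V(p))/\rho_{eq})$. By (3.3), the closed loop is

$$\xi'(s)=H\big(\xi(s),\kappa(\xi(s-1))+\xi(s-1)-\xi(s)\big). \tag{5.8}$$

Its linearization is $\xi'(s)=\beta\xi(s)-B\xi(s-1)$, with $B=b(1+\kappa'(0))$. The characteristic roots are $\beta+\zeta$, where $\zeta e^\zeta=-Be^{-\beta}$.

We use the principle of linearized stability [6, Chapter VII]. It states that an equilibrium of a retarded equation with $C^1$ right-hand side is unstable in the sup-norm if some characteristic root has positive real part. It is locally exponentially stable if all roots have negative real part. The root location below is classical [8].

**(a)** There is always a root with $\operatorname{Re}\zeta\ge-1$. If $Be^{-\beta}\le1/e$, there is a real one. Otherwise, choose $\theta\in(0,\pi)$ with $\frac{\theta}{\sin\theta}e^{-\theta\cot\theta}=Be^{-\beta}$, and take $\zeta=-\theta\cot\theta+i\theta$. Hence (5.8) is unstable when $\beta>1$.

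Take solutions of (5.8) whose histories on $[-2,-1]$ tend to zero and which leave a fixed neighbourhood of $0$. They are $C^1$ on $[-1,\infty)$, and by Gronwall's lemma they tend to zero uniformly on $[-2,1]$. Set $Y=V(\xi)$ and $u=k(Y)(c+Y)$. Then (2.5) defines classical closed-loop solutions with $D(0)\to0$, while $\sup_tD(t)$ stays bounded away from zero.

**(b)** If $b=0$, the only characteristic root is $-a$. If $b>0$, choose $k'(v_{eq})$ so that $B=e^{\beta-1}$, which is possible since $\rho_{eq}<\rho_{\max}$. Then $\zeta_1=\zeta+1$ satisfies
$$\zeta_1=1-e^{-\zeta_1}=\zeta_1\int_0^1e^{-\zeta_1\theta}d\theta.$$
This excludes $\operatorname{Re}\zeta_1>0$, so every root has real part at most $\beta-1<0$. For small data, $\|\xi\|_1\le CD(0)$, and (2.5) transfers the exponential decay of $\xi$ to $D$. ◁

## 6. Concluding Remarks

For $C^2$ fundamental diagrams, the stabilizable equilibria of the model of [9] are now known exactly. They are all equilibria below jam density, together with the jam equilibrium when $\beta<1+\ln^+b$. Each of them can be stabilized globally, with classical solutions, by measuring only the inlet velocity.

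The new controller needs memory and knowledge of $f$ and $\mu$, whereas the law of [9] uses only $c$ and the equilibrium. Theorem 3.5 shows that the static $C^1$ class cannot cover the whole range. We have not studied robustness to model errors, or determined when static feedback is globally stabilizing. Two borderline cases also remain open: $\beta=1$ in Theorem 3.5, and equality in Theorem 3.4 when $f'$ is not Lipschitz.

## Appendix

**Proof of Lemma 5.1:** Let $D_0\le r$. All constants below depend only on $r$ and the fixed parameters.

*Bounds.* Enlarge $\bar u$ in Theorem 2.1 so that it also bounds the initial memory. The sign argument in that proof confines $Y$ and all trajectories of (3.4) to a fixed compact subset of $(0,\infty)$. Since $S$ is positive and non-decreasing, the same holds for $R$, $u$ and $\hat u$. The functions $G$, $S$ and $\ln$ are Lipschitz on the resulting compact sets.

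*Existence and uniqueness.* On $[0,1]$, the functions $Y$ and $\sigma^{-1}$ depend only on the initial data of the plant. Given a continuous candidate $u:[0,1]\to[0,\bar u]$, compute $P$ from (3.4) and $R$ from (3.6), and put $\mathcal Tu=R\,(c+Y)$. Then $\mathcal Tu$ is continuous, takes values in $[0,\bar u]$, and
$$|\mathcal Tu_1-\mathcal Tu_2|(s)\le C\int_0^s|u_1-u_2|.$$
So $\mathcal T$ is a contraction in a weighted sup-norm. Every closed-loop $u$ is continuous for $s>0$, because $P$ is. Hence $u$ on $(0,1]$, and then $Y$ on $[0,2]$, exist and are unique.

For $\sigma(t)\ge1$ we have $P(t)=Y(\sigma(t)+1)$ and $g=1$. By (3.3), the closed loop is then equivalent to (5.2). This equation has a locally Lipschitz right-hand side, and its solution is global by the bounds above.

*Estimates.* Comparing (2.6) and (3.4) with the equilibrium gives, for $0\le s\le2$,
$$|Y(s)-v_{eq}|+|P(\sigma^{-1}(s))-v_{eq}|\le C\Big(D_0+\int_0^s|u-u_{eq}|\Big).$$
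By (3.5) and (3.6), $|u(s)-u_{eq}|$ obeys a bound of the same form. Gronwall's lemma yields $|u-u_{eq}|\le CD_0$ for $s\le2$, and then $|Y-v_{eq}|\le CD_0$ on $[0,3]$. For $s\ge1$, (3.5) gives
$$|u(s)-u_{eq}|\le C\big(|\xi(s)|+|\xi(s+1)|\big).$$
In (2.5), the argument of $Y$ lies in $[\sigma(t),\sigma(t)+1]$ and that of $u$ lies in $[\sigma(t)-1,\sigma(t)]$. This proves (5.3).

*Regularity.* For a regular start-up, $u$ and $\hat u$ are continuous, so $Y\in C^1$. The flow $\Phi(s_2;s_1,p)$ of $p'=G(p,\hat u(s-1))$ is $C^1$ in all three arguments. Hence $P=\Phi(\sigma+1;\sigma,Y(\sigma))$ is $C^1$ in $t$. If $S\in C^1$, then $R\in C^1$. It satisfies (2.3) because $R=R_0$ near $0$, and Theorem 2.1 applies. ◁

**Proof of Lemma 5.2:** Fix $A>\max_{p\in J}|p|$. Choose $\kappa\in(0,\delta]$ such that $F(p)>\kappa$ for all $p\in J$ with $p\le-\delta$. Let
$$\ell(s)=\min\{-\delta,\,-A+\kappa(s-2)\}.$$
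Then $\xi>\ell$ on $[1,2]$. At a first contact point $s>2$ we would have
$$\xi(s)-\xi(s-1)<\ell(s)-\ell(s-1)\le\delta,$$
and hence $\xi'(s)\ge F(\xi(s))>\kappa$. Since the slope of $\ell$ is at most $\kappa$, this would give $\xi<\ell$ just before $s$, which is impossible. Therefore

$$\xi(s)>-\delta\qquad\text{for }s\ge2+A/\kappa. \tag{A.1}$$

Let $m_k=\min_{[k-1,k]}\xi$ and $k_0=\lceil3+A/\kappa\rceil$. Since $|m_k|<A$, there is an integer $k\in[k_0,k_0+\lceil2A/\delta\rceil]$ with $m_{k+1}\le m_k+\delta$. Choose $s^*\in[k,k+1]$ with $\xi(s^*)=m_{k+1}$. Then

$$\xi(s^*)\le\xi(\theta)+\delta\qquad\text{for all }\theta\in[s^*-1,s^*]. \tag{A.2}$$

If $\xi(s^*)\ge0$, then $\tilde\xi$ is non-increasing after $s^*$. The conclusion follows from (A.2) for $s\le s^*+1$, and from monotonicity for larger $s$.

If $\xi(s^*)<0$, then for $s\ge s^*$ we have $\tilde\xi(s)<0$, and $\tilde\xi(s-1)>-\delta$ by (A.1). The conclusion follows again. ◁

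**Proof of Proposition 5.3:** The right side of (5.2) is Lipschitz on $J\times J$ and vanishes at the origin. So there is $L$ such that

$$\|\xi\|_{s+\theta}\le e^{L\theta}\|\xi\|_s\qquad(s\ge2,\ \theta\ge0). \tag{A.3}$$

*Case (i).* The function $\tilde\xi$ of Lemma 5.2 solves (5.2), because $\psi(\tilde\xi(s)-\tilde\xi(s-1))=0$ for $s\ge s^*$. By uniqueness, $\xi=\tilde\xi$. Use (A.3) up to $s^*\le n$ and (5.1) afterwards to obtain (5.4).

*Case (ii).* Here $\psi\le0$, so $\xi'\ge F(\xi)$ for all $s\ge2$. We proceed in three steps.

<u>Step 1:</u> *For every $\eta>0$ there is $n_1=n_1(J,\eta)$ such that $\|\xi\|_{\bar s}\le\eta$ for some $\bar s\in[2,n_1]$.*

Choose $m\ge1$ with $|\phi(\theta,p)|\le\eta/2$ for all $\theta\ge m-1$ and $p\in J$. Lemma 5.2 applies for any $\delta>0$. The resulting $\tilde\xi$ solves (5.2) for $s\ge s^*$ up to an error of at most $C\delta$, and it has the same history as $\xi$ at $s^*$.

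Gronwall's lemma gives $|\xi-\tilde\xi|\le C_m\delta$ on $[s^*,s^*+m]$, with $C_m$ independent of $\delta$. Choose $\delta=\eta/(2C_m)$ and $\bar s=s^*+m$.

<u>Step 2:</u> *There are $\eta>0$ and an integer $n_0$ such that, if $\hat s\ge2$, $\xi(\hat s)\ge0$ and $\|\xi\|_{\hat s}\le\eta$, then $\xi'=F(\xi)$ for all $s\ge\hat s+n_0+2$.*

We iterate a bound on the growth rate, a device familiar from oscillation theory [7]. The minimum of $\lambda+a-b(1-e^{-\lambda})$ over $\lambda\ge0$ is attained at $\lambda=\ln^+b$. It equals $a$ if $b\le1$, and $1+\ln b-\beta$ if $b>1$, so it is positive. Choose $a'\in(0,a)$, $b'>b$ and $\nu>0$ such that

$$-a'+b'(1-e^{-\lambda})\le\lambda-\nu\qquad\text{for all }\lambda\ge0. \tag{A.4}$$

Choose $\eta_1>0$ such that $H(p,-d)\le-a'p+b'd$ for $0\le d\le p\le\eta_1$. Put
$$n_0=\lceil b'/\nu\rceil,\qquad \eta=\eta_1e^{-L(n_0+2)},\qquad \lambda_j=(n_0-j)\nu.$$
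By $\xi'\ge F(\xi)$ and (A.3), we have $0\le\xi\le\eta_1$ on $[\hat s,\hat s+n_0+2]$. We claim that, for $j=0,\dots,n_0$,

$$\xi'\le\lambda_j\xi\quad\text{on }[\hat s+1+j,\ \hat s+n_0+2]. \tag{A.5}$$

For $j=0$, this follows from $(\xi(s)-\xi(s-1))^+\le\xi(s)$ and $b'\le\lambda_0$. Suppose that (A.5) holds for some $j<n_0$. On $[\hat s+2+j,\hat s+n_0+2]$ we then have $\xi(s-1)\ge e^{-\lambda_j}\xi(s)$. Hence, by (A.4),
$$\xi'\le\big(-a'+b'(1-e^{-\lambda_j})\big)\xi\le\lambda_{j+1}\xi.$$
This proves the claim.

Since $\lambda_{n_0}=0$, the function $\xi$ is non-negative and non-increasing on the unit interval ending at $\hat s+n_0+2$. Its continuation by the flow $\phi$ is non-increasing, so it solves (5.2). Uniqueness completes the step.

<u>Step 3:</u> *Conclusion.*

Take $\eta$ from Step 2 and $\bar s$ from Step 1. By (A.3), estimate (5.4) holds on $[2,\bar s]$. Let $\hat s=\inf\{s\ge\bar s:\xi(s)\ge0\}$, which may be infinite.

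On $[\bar s,\hat s)$ we have $\xi<0$ and $\xi'\ge F(\xi)$. So $|\xi|$ decreases, and by comparison with (5.1), $|Y-v_{eq}|$ decays at least at rate $\mu$ in the original time. Thus (5.4) holds up to $\hat s$.

If $\hat s$ is finite, then $\|\xi\|_{\hat s}\le\eta$, and $\|\xi\|_{\hat s}$ also obeys a bound of the form (5.4). Inequality (A.3) extends (5.4) over the next $n_0+2$ clock units. After that, (5.1) holds by Step 2. All constants depend only on $J$ and the fixed parameters. ◁
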